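\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\del}{\partial}
\newcommand{\Vect}{\mathit{Vect}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}

\title[Maximal subalgebras]{Maximal subalgebras of polynomial vector fields, graded or not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Boniver and Mathonet determined the maximal subalgebras of real or complex polynomial vector fields that are both graded and finite dimensional. We remove both assumptions. The finite dimensional maximal subalgebras correspond to certain \'etale morphisms from affine space to flag varieties. In contrast with the graded ones, they occur in continuous families, and the real ones may carry a complex structure. An infinite dimensional maximal subalgebra is the stabilizer of a smooth subvariety, a volume form up to constants, a contact structure, a foliation, a subfield, a valuation ring or a complex structure. We give necessary and sufficient conditions for maximality in all cases.
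\end{abstract}
\maketitle

\section{Introduction}

In equivariant quantization, one looks for a symbol calculus that commutes with as many vector fields as possible (Refs.~\cite{dlo,lo}). This led Boniver and Mathonet (Ref.~\cite{bm}) to study maximal subalgebras of polynomial vector fields. They proved that a graded subalgebra $L_{-1}\oplus\dots\oplus L_k$ is maximal exactly when it contains the constant fields, $L_1\ne0$, and the $L_0$-module $L_{-1}$ is irreducible and, in the real case, has no complex structure.

Our purpose is to describe the maximal subalgebras without assuming that they are graded or finite dimensional.

In Ref.~\cite{ls}, Leites and Shchepochkina treat maximal graded subalgebras of vectorial Lie superalgebras. They trace the question back to Lie, and list the inhomogeneous case among their open problems.

Without a grading, partial results are known. Subalgebras in one variable are studied in Ref.~\cite{bb}. Bavula (Ref.~\cite{bav}) showed that the fields of constant divergence form a maximal subalgebra. Chapovskyi, Petravchuk and Tyshchenko (Refs.~\cite{cp,cpt}) obtained further families, among them the stabilizers of linear subspaces, and found all maximal subalgebras of rank one in the plane. In $n$ variables, they showed that a maximal subalgebra which is a submodule of rank $n$ is the stabilizer of an ideal. They also showed that a finite dimensional maximal subalgebra has dimension at least $n+1$ and that its nonzero ideals have rank $n$.

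Several of our tools are borrowed. As in Ref.~\cite{bm}, we rely on Cartan's classification of infinite Lie algebras. Without a grading it only yields density in formal vector fields. To go further, we combine Razmyslov's central polynomial (Ref.~\cite{raz}) with valuation theory. Primitive algebras of rational vector fields were already related to homogeneous spaces in Ref.~\cite{clpt}. Our examples are built on polynomials with a marked simple root, a device that also underlies Alp\"oge's counterexample to the Jacobian conjecture (see Ref.~\cite[Appendix~A]{vddb}).

We now fix the notation. Let $\K$ be $\R$ or $\C$, and set
\[
E=\K^n,\qquad A=\K[x_1,\dots,x_n],\qquad F=\K(x_1,\dots,x_n).
\]
We write $W=\Vect_*(E)$ for the Lie algebra of polynomial vector fields, and $dx$ for the standard volume form. Geometric objects are algebraic and defined over $\K$. Even when $\K=\R$, words such as smooth or \'etale refer to all complex points. Subrings and subfields contain $\K$.

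An $A$-submodule of $W$ is \emph{involutive} if it is closed under brackets, and is a \emph{foliation} if it is moreover a subbundle. Contact structures are considered for odd $n\ge3$ only. We denote by $\Stab(S)$ the algebra of those $X\in W$ that preserve an object $S$.

For a subalgebra $L\subset W$, let $L_{(x)}$ be the subalgebra of fields vanishing at $x$, and $\widehat L$ the closure of $L$ in the algebra $\widehat W$ of formal vector fields at $0$.

\begin{defi}
A subalgebra $L\neq W$ is \emph{maximal} if no subalgebra lies strictly between $L$ and $W$. A subalgebra $L$ is \emph{transitive} if $AL=W$, and \emph{dense} if $\widehat L=\widehat W$. It is \emph{primitive} if it is transitive and $L_{(0)}$ is a maximal subalgebra of $L$.
\end{defi}

\section{Main results}

Let $G$ be a connected adjoint semisimple group over $\K$, and $P$ a parabolic subgroup, with Lie algebras $\g$ and $\p$. Set $M=G/P$. An \'etale morphism $f:E\to M$ pulls the fundamental vector fields back to a subalgebra $f^*\g$ of $W$, and makes $F$ a finite extension of $\K(M)$.

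For a finite extension $K$ of $\K(M)$, let $Y_K$ be the largest open subset of the normalization of $M$ in $K$ that is \'etale over $M$. By Zariski's main theorem, $E$ is open in $Y_F$.

\begin{defi}
An \'etale morphism $f:E\to M$ is \emph{minimal} if it is an open immersion, or if it has the following three properties:
\begin{enumerate}
\item[(i)] no field lies strictly between $\K(M)$ and $F$,
\item[(ii)] $E=Y_F$,
\item[(iii)] $f(E)$ meets every hypersurface of $M$.
\end{enumerate}
\end{defi}

Suppose that $\K=\R$ and that $\g$ is a complex simple algebra regarded as a real one. Then $\g_\C=\g_1\oplus\g_2$ and $M_\C=M_1\times M_2$, and $f$ induces a complex structure $J$ on $E$. An element of $A_\C$ is \emph{holomorphic} if it is killed by $\g_2$.

\begin{thm}\label{thm.fin}
A finite dimensional subalgebra $L$ of $W$ is maximal if and only if $L=f^*\g$ for an \'etale morphism $f:E\to M=G/P$ such that
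\begin{enumerate}
\item $\g$ is simple, $\p$ is a maximal parabolic subalgebra, and every vector field on $M$ belongs to $\g$,
\item $M$ has no $G$-invariant contact structure,
\item $f$ is minimal,
\item when $\K=\R$ and $\g$ has a complex structure, every holomorphic polynomial is constant.
\end{enumerate}
\end{thm}

The algebra $L$ determines $f$, since $f(x)$ is the point of $M$ whose isotropy algebra is $L_{(x)}$. The next result shows how much is missed by the graded classification.

\begin{thm}\label{thm.ex}
\begin{enumerate}
\item A finite dimensional complex Lie algebra is isomorphic to a maximal subalgebra of some $\Vect_*(\C^n)$ if and only if it is simple and not of type $G_2$.
\item For $n\geq2$, the maximal subalgebras of $W$ isomorphic to $\mathfrak{sl}(n+1,\K)$ form uncountably many classes under polynomial automorphisms of $E$.
\item The real algebra $\Vect_*(\R^6)$ has a maximal subalgebra isomorphic to $\mathfrak{sl}(4,\C)$.
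\end{enumerate}
\end{thm}

\begin{thm}\label{thm.inf}
An infinite dimensional subalgebra $L$ of $W$ is maximal if and only if it is the stabilizer of one of the following objects:
\begin{enumerate}
\item a smooth irreducible closed subvariety $Z\ne\emptyset,E$,
\item a line $\K\,e^g dx$, where $g\in A$ and $n\ge2$,
\item a contact structure,
\item a foliation $\FF\neq0,W$, provided no $L$-stable involutive submodule lies strictly between $\FF$ and $W$,
\item a subring $B\ne\K,A$ of $A$, provided $L$ is transitive and dense and no $L$-stable subring lies strictly between $B$ and $A$,
\item when $\K=\R$, a complex structure, provided $L$ is primitive and preserves neither a line as in (2) nor a subring of $A$ other than $\K$ and $A$.
\end{enumerate}
In case (5), $L$ is also the stabilizer of a proper subfield of finite index in $F$, or of a rank one valuation ring of $F$ that does not contain $A$.
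\end{thm}

Minimality and the provisos in (4)--(6) are exact criteria. We do not enumerate the objects that satisfy them.

The necessity of the conditions of Theorem~\ref{thm.fin} is shown in Sections~\ref{sec.par} and~\ref{sec.ram}. Section~\ref{sec.fun} provides two tools, from which sufficiency is deduced in Section~\ref{sec.suf}. Theorems~\ref{thm.ex} and~\ref{thm.inf} are proved in Sections~\ref{sec.ex} and~\ref{sec.inf}.

\section{Transitivity and parabolic subalgebras}\label{sec.par}

We use freely the simplicity of $W$ and the following facts.

\begin{lem}\label{lem.el}
Let $L$ be a transitive subalgebra.
\begin{enumerate}
\item[(a)] The only $L$-stable ideals of $A$ are $0$ and $A$. An $L$-stable space of polynomial or formal tensor fields that all vanish at $0$ is zero.
\item[(b)] An $L$-stable $A$-submodule of $W$, or of the module of $1$-jets of vector fields, is a subbundle. This only requires the first assertion of (a).
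\item[(c)] An $L$-stable subspace of $A$ that contains a nonzero ideal is $A$.
\item[(d)] A $W$-stable subspace of $A$ that contains a nonconstant element is $A$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), a positive order of vanishing at a point can be lowered by applying an element of $L$. For (b), the Fitting ideals of the quotient module are $L$-stable. For (c), the largest ideal contained in the subspace is $L$-stable. In (d), the subspace contains $A\,\del_iu$ along with $u$, so (c) applies.
\end{proof}

If $B\neq\K,A$ is a subring of $A$, then $\Stab(B)$ is a $B$-module, and it differs from $W$ by (d).

\begin{prop}\label{prop.par}
A finite dimensional maximal subalgebra $L$ is of the form $f^*\g$, where $f$ is \'etale and conditions (1) and (2) of Theorem~\ref{thm.fin} hold.
\end{prop}
\begin{proof}
We make two remarks. First, a nonzero $L$-stable involutive submodule $\FF$ equals $W$ (compare Ref.~\cite{cpt}). Indeed, $L+\FF=W$ by maximality, so $\FF$ is an ideal of $W$. Second, $L$ is not contained in the algebra of fields of constant divergence. That algebra is proper and infinite dimensional if $n\geq2$, and lies strictly inside the projective algebra if $n=1$.

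By the first remark, $AI=W$ for every nonzero ideal $I$ of $L$. In particular, $L$ is transitive. If $I$ were abelian, Lemma~\ref{lem.el}(a) would give $I_{(0)}=0$, so $\dim I=n$. The exterior product of a basis of $I$ would vanish nowhere, and hence be constant. Since $L$ acts on it by scalars, this contradicts the second remark. Thus $\g=L$ is semisimple. Let $G$ be its adjoint group.

The map $\phi:x\mapsto L_{(x)}$ is a morphism from $E$ to a Grassmannian of $\g$. It intertwines the local flows of $L$ with the adjoint action. It is therefore a smooth morphism into the orbit $G/H$, where $H$ is the normalizer of $L_{(0)}$. By the first remark, $\ker d\phi$ is $W$ or $0$. If it is $W$, then all $L_{(x)}$ coincide, so they vanish and $\dim L=n$. This is excluded as above. Hence $\phi$ is \'etale.

Suppose that $H$ is reductive. It acts on $\Lambda^n(\g/\mathfrak h)$ by a character of finite order, so some power of the canonical bundle of $G/H$ has a nowhere vanishing invariant section. Its pull-back is a constant multiple of a power of $dx$. Thus $L$ is divergence free, a contradiction.

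By the theorem of Borel and Tits (Ref.~\cite{bt}), the nonreductive group $H$ lies in a proper parabolic $\K$-subgroup $P$, which we take maximal. The induced morphism $f:E\to G/P$ is smooth, and it is \'etale by the first remark. Now $\p=L_{(0)}$ contains no nonzero ideal of $\g$, whereas a maximal parabolic subalgebra contains all simple ideals but one. So $\g$ is simple.

The vector fields on the projective variety $M$ form a finite dimensional algebra, whose pull-back contains $L$. This gives (1). If $M$ had an invariant contact structure, $L$ would preserve the kernel of a polynomial contact form $\alpha$. For every $a\in A$ there is a unique contact field $X_a\in W$ with $\alpha(X_a)=a$, so the stabilizer of this kernel is proper and infinite dimensional. This gives (2).
\end{proof}

Under condition (1), the Picard group of $M$ over $\K$ has rank one. Every hypersurface of $M$ is therefore ample, and its complement is affine. The same holds for $M_1$ when it is defined.

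\section{Ramification and holomorphic polynomials}\label{sec.ram}

Let $\overline Y\to M$ be a finite surjective morphism from a normal complex variety to a smooth one. We shall use the following observation.
\begin{equation}\label{eq.sec}
\text{If a formal section passes through $y\in\overline Y$, the morphism is \'etale at $y$.}
\end{equation}
Indeed, the section gives a surjection $\widehat\OO_{\overline Y,y}\to\widehat\OO_{M,m}$. These rings are domains of the same dimension, so it is an isomorphism.

\begin{lem}\label{lem.cov}
Let $f:E\to M=G/P$ be a smooth morphism, and $K\subset F$ a finite extension of $\K(M)$. Then $f$ factors through $Y_K$, so that $\OO(Y_K)\subset A\cap K$. If $K\neq\K(M)$, then $\OO(Y_K)\ne\K$.
\end{lem}
\begin{proof}
We may extend scalars to $\C$. Since $E$ is normal, $f$ lifts to the normalization. It has formal sections through all points, so the lift lands in $Y_K$ by \eqref{eq.sec}.

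The direct image of $\OO_{Y_K}$ on $M$ is a quasi-coherent $\mathcal D$-module of generic rank $[K:\C(M)]$. By the theorem of Beilinson and Bernstein (Ref.~\cite{bebe}), every quasi-coherent $\mathcal D$-module on a flag variety is generated over $\OO$ by its global sections. (The case of $G/P$ follows from that of the complete flag variety by pull-back.) Hence $\dim\OO(Y_K)\geq[K:\C(M)]$.
\end{proof}

\begin{prop}
In the situation of Proposition~\ref{prop.par}, conditions (3) and (4) of Theorem~\ref{thm.fin} hold as well.
\end{prop}
\begin{proof}
No subring $B\neq\K,A$ of $A$ is $L$-stable, for $\Stab(B)$ would be a proper subalgebra containing the infinite dimensional space $BL$.

Suppose that $f$ is not an open immersion, so that $F\neq\K(M)$. If $f(E)$ missed a hypersurface $D$, then $\OO(M\setminus D)$ would be such a subring. This proves (iii).

Let $\K(M)\subsetneq K\subset F$. Vector fields on $M$ lift to $Y_K$, so $\OO(Y_K)$ is $L$-stable. By Lemma~\ref{lem.cov} it equals $A$, whence $K=F$. This proves (i). The equality $\OO(Y_F)=A$ gives a morphism $Y_F\to E\subset Y_F$ which is the identity on $E$, hence everywhere. This proves (ii).

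Finally, let $h$ be a nonconstant holomorphic polynomial. The proper subalgebra $\Stab(J)$ contains the real parts of all $h^kX$ with $X\in\g_1$ and $k\ge0$. It is thus strictly larger than $L$, a contradiction.
\end{proof}

\section{Recovering functions from vector fields}\label{sec.fun}

For a subalgebra $L$ of $W$, set
\[
B(L)=\{b\in A: bL\subset L\}.
\]
This subring is $L$-stable, because $X(b)X'=[X,bX']-b[X,X']$. To show that it is large when $L$ is dense, we use a polynomial whose existence is due to Razmyslov (Ref.~\cite{raz}). We prove the version that we need.

\begin{prop}\label{prop.raz}
There is a multilinear noncommutative polynomial $\Pi$ such that, for all $X_1,\dots,X_r\in W$, the operator $\Pi(\ad X_1,\dots,\ad X_r)$ on $W$ is the multiplication by an element $c(X_1,\dots,X_r)$ of $A$, and these elements span $A$.
\end{prop}
\begin{proof}
It suffices to obtain $c\neq0$. Indeed, $c$ is a multidifferential operator, and jets at two distinct points can be prescribed independently, so $c$ then takes a nonconstant value. Moreover,
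\begin{equation}\label{eq.c}
X\bigl(c(X_1,\dots,X_r)\bigr)=\sum_i c(X_1,\dots,[X,X_i],\dots,X_r),
\end{equation}
so Lemma~\ref{lem.el}(d) applies. We may also assume $\K=\C$, since the real or the imaginary part of $\Pi$ then settles the real case.

Let $\s\cong\mathfrak{sl}(n+1,\C)$ be the projective subalgebra of $W$, with basis $e_1,\dots,e_N$, where $N=n^2+2n$.

\emph{Step 1.} We find a multilinear polynomial $\Pi_0$ in $k\geq1$ blocks of $N$ variables, alternating in each block, that acts on $\s$ as a nonzero scalar when every block is set equal to $(\ad e_1,\dots,\ad e_N)$.

Let $\mathcal R=\mathrm{Hom}(\s,\End\s)$. Two copies $\Gamma_1,\Gamma_2$ of $SL(\s)$ act on $\mathcal R$, the first on the source and the second by conjugation. Each $\rho\in\mathcal R$ extends multiplicatively to $\mathcal T=\bigoplus_{j\ge1}\s^{\otimes j}$. The functions $\chi_t(\rho)=\tr\rho(t)$, $t\in\mathcal T$, generate $\C[\mathcal R]^{\Gamma_2}$ (Ref.~\cite{pro}). For $u_i,v_j\in\mathcal T$, form the Capelli element
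\[
\kappa(u,v)=\sum_\sigma\mathrm{sgn}(\sigma)\,v_0u_{\sigma(1)}v_1\cdots u_{\sigma(N^2)}v_{N^2}.
\]
It is alternating in $N^2=\dim\End\s$ arguments, so
\[
\sum_i\rho\bigl(\kappa(u_1,\dots,tu_i,\dots,u_{N^2},v)\bigr)=N\chi_t(\rho)\,\rho(\kappa(u,v)).
\]
Hence the functions $\chi_{\kappa(u,v)}$ span a $\Gamma_1$-stable ideal $I$ of $\C[\mathcal R]^{\Gamma_2}$. This ideal does not vanish at $\rho=\ad$, because $\ad(\mathcal T)=\End\s$ and $\kappa$ is not an identity of $N\times N$ matrices.

The stabilizer of $\ad$ in $\Gamma_1\times\Gamma_2$ contains a diagonal copy of the adjoint group, which is irreducible on $\s$. It therefore lies in no proper parabolic subgroup, and this implies that the orbit of $\ad$ is closed (Ref.~\cite{kem}). Some invariant of $\Gamma_1\times\Gamma_2$ thus equals $1$ at $\ad$ and vanishes on the zero set of $I$. A power of it lies in $I\,\C[\mathcal R]\cap\C[\mathcal R]^{\Gamma_2}=I$, and so is of the form $\chi_t$. By averaging, we may take $t$ invariant under $\Gamma_1$.

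The $SL(\s)$-invariants of $\mathcal T$ are spanned by the tensors obtained from $(e_1\wedge\dots\wedge e_N)^{\otimes k}$, $k\ge1$, by permuting the places. One of these has a nonzero image under $\ad$, and this image is a scalar by Schur's lemma. That tensor defines $\Pi_0$.

\emph{Step 2.} The operator $\Pi_0(\ad X_1,\dots,\ad X_{kN})$ is $A$-linear for all $X_i\in W$.

In the standard grading, $W$ has dimension $n$ in degree $-1$ and $n^2$ in degree $0$. The degrees of $N=n+n^2+n$ distinct monomial fields therefore have a nonnegative sum. Since $\Pi_0$ is alternating in each block, the operator preserves $W_{(0)}$. By translation, it preserves every $W_{(x)}$. It is thus given by a matrix with entries in $A$.

\emph{Step 3.} The values at $0$ of these matrices span a space that is stable under conjugation by $GL(n,\C)$, and contains the identity by Step~1. If it consists of scalars, the same holds at every point, and we take $\Pi=\Pi_0$. Otherwise it contains all matrices. There is a multilinear polynomial whose values on $n\times n$ matrices are scalar and not all zero (Ref.~\cite{for}). We obtain $\Pi$ by substituting into it copies of $\Pi_0$ in disjoint sets of variables.
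\end{proof}

\begin{cor}\label{cor.dense}
Let $L$ be dense, and let $C(L)$ be the span of $c(L,\dots,L)$. Then $C(L)$ is an $L$-stable subspace of $B(L)$, and it is dense in $\K[[x_1,\dots,x_n]]$. In particular, $B(L)$ contains $n$ functions whose differentials at $0$ are independent.
\end{cor}
\begin{proof}
This follows from \eqref{eq.c} and the continuity of $c$ on $\widehat W$.
\end{proof}

Our second tool compares such a ring with $A$. In the rest of this section, $\K=\C$.

\begin{lem}\label{lem.V}
Let $B$ be a subring of $F$ of countable dimension, over which $A$ is not integral. Then $F$ has a valuation ring $V$ with residue field $\C$ such that $B\subset V$ and $A\not\subset V$. This applies if $B\subsetneq A$ has fraction field $F$ and is stable under a transitive subalgebra.
\end{lem}
\begin{proof}
If $a\in A$ is not integral over $B$, then $a^{-1}$ lies in a maximal ideal of $B[a^{-1}]$. The residue field has countable dimension, so it is $\C$. The quotient map extends to a $\C$-valued place of $F$, which gives $V$.

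In the last situation, integrality would make $A$ a finite $B$-module. Then $B$ would contain a nonzero ideal of $A$, against Lemma~\ref{lem.el}(c).
\end{proof}

\begin{lem}\label{lem.val}
Let $M$ be any smooth irreducible variety such that $F$ is a finite extension of $\C(M)$, and define $Y=Y_F$ as before. Let $B$ be a subring with fraction field $F$. Let $V\supset B$ be a valuation ring of $F$, with residue field $\C$, that dominates $\OO_{M,m}$. Assume that the ring $\OO_{M,m}B$ is stable under the vector fields of $M$ regular at $m$. Then
\[
B\subset\OO_{Y,y}\subset V\qquad\text{for some }y\in Y.
\]
\end{lem}
\begin{proof}
Extend $V$ to a valuation ring $\overline V$ of an algebraic closure $\overline F$. This ring is henselian, with residue field $\C$. Let $z_1,\dots,z_n$ be local coordinates centred at $m$. The derivations $\del/\del z_i$ extend uniquely to $\overline F$, and the ring
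\[
R=\{u\in\overline F:\del_z^\alpha u\in\overline V\text{ for all }\alpha\}
\]
contains $\OO_{M,m}B$. Taking the residues of the $\del_z^\alpha u$ as Taylor coefficients defines a homomorphism $\tau:R\to\C[[z]]$ of $\OO_{M,m}$-algebras. Since $R$ is a domain algebraic over $\OO_{M,m}$, the map $\tau$ is injective, and its image lies in the ring $\OO^h$ of algebraic power series.

Now $\OO^h$ is the henselization of $\OO_{M,m}$, so there is a local homomorphism $\iota:\OO^h\to\overline V$ over $\OO_{M,m}$. By algebraicity it is injective and commutes with the derivations. Hence $\iota(\OO^h)\subset R$ and $\tau\iota=\mathrm{id}$. It follows that $R=\iota(\OO^h)$.

Thus $R$ is a normal local ring, dominated by $\overline V$, whose fraction field contains $F$. It therefore dominates the local ring of the centre $y$ of $V$ on the normalization of $M$ in $F$. Then $\tau$ gives a formal section through $y$, and $y\in Y$ by \eqref{eq.sec}. Finally, $R$ is faithfully flat over $\OO_{Y,y}$, as they have the same completion. Hence $B\subset R\cap F=\OO_{Y,y}$.
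\end{proof}

\section{Minimal morphisms give maximal subalgebras}\label{sec.suf}

We recall Cartan's classification (Ref.~\cite{gui}) and its real version (Refs.~\cite{mt,shn}). Let $\cP$ be an infinite dimensional closed subalgebra of $\widehat W$, transitive at $0$, in which $\cP_{(0)}$ is maximal. If $\K=\C$, then in suitable formal coordinates $\cP$ consists of
\begin{itemize}
\item all vector fields, or
\item the fields that preserve a volume form or a symplectic form, exactly or up to constant factors, or
\item the fields that preserve a contact structure.
\end{itemize}
If $\K=\R$, then either $\cP$ is the real analogue of one of these, or $\cP$ lies between one of these complex algebras, acting on $\C^{n/2}$, and its derived algebra.

In particular, if $\cP\neq\widehat W$, then $\cP$ preserves a formal volume form up to constants, a formal contact structure, or a formal complex structure.

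Let $L=f^*\g$ satisfy conditions (1)--(4) of Theorem~\ref{thm.fin}, and identify $L$ with $\g$. We may assume that $f(0)$ is the base point of $M$. Let $L'\supsetneq L$ be a subalgebra. We prove that $L'=W$.

\emph{Step 1: $L'$ is infinite dimensional.} Suppose not, and extend scalars to $\C$. Then $L'$ is a module for the simply connected cover of $G$. Evaluation $L'\to T_0E=\g/\p$ is equivariant for $\p$, hence for the corresponding parabolic subgroup, which is connected. Frobenius reciprocity gives an equivariant map $\psi$ from $L'$ to the vector fields on $M$ such that $X-f^*\psi(X)$ vanishes at $0$ for all $X\in L'$. These differences are zero by Lemma~\ref{lem.el}(a). Then (1) gives $L'=L$, a contradiction.

\emph{Step 2: $L'$ is dense.} Since $L'=L+L'_{(0)}$ and $\p$ is maximal in $\g$, the algebra $L'$ is primitive, and the classification applies to its closure. It preserves no formal volume form up to constants, because $\g$ is perfect and $\p$ does not act on $\g/\p$ with zero trace. It preserves no formal contact structure, by (2).

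Suppose that it preserves a formal complex structure. Then $\g_\C/\p_\C$ is the direct sum of two $\p_\C$-submodules of dimension $n/2$. The lowest root vector of a simple ideal of $\g_\C$ spans a weight space of this quotient. It therefore lies in one summand, and it generates the image of the whole ideal. Hence $\g_\C$ is not simple, and the complex structure is $\pm J$.

Write $X\in L'$ as $X_1+X_2$, with $X_i\in A_\C\g_i$. Both $X$ and $\g_2$ preserve the two submodules $A_\C\g_i$, so $[X_1,\g_2]=0$. Thus $X_1$ maps $\C(M_1)$ into the field $K_1\subset F_\C$ of functions killed by $\g_2$, which is a finite extension of $\C(M_1)$. By (4) and Lemma~\ref{lem.cov}, applied to $E_\C\to M_1$, we have $K_1=\C(M_1)$.

So $X_1$ comes from a rational vector field on $M_1$, regular on the image of $E_\C$. By (4) again, this image meets every hypersurface. The field is therefore regular on $M_1$, and $X_1\in\g_1$ by (1). Conjugation gives $X_2\in\g_2$. Hence $L'=L$, a contradiction.

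\emph{Step 3: $L'=W$.} Let $B=B(L')$, with fraction field $K$. By Corollary~\ref{cor.dense}, $B$ contains algebraically independent elements $b_1,\dots,b_n$. The isotropy algebra of the generic point of $E$ is the kernel of
\[
F\otimes\g\to F^n:\quad X\mapsto(X(b_1),\dots,X(b_n)).
\]
This map is defined over $K$. Since $M$ is embedded in a Grassmannian by its isotropy algebras, $K\supset\K(M)$. If $f$ is not an open immersion, then $A\cap\K(M)=\K$ by (iii), so $K\ne\K(M)$, and (i) applies. In all cases $K=F$.

Suppose that $B\neq A$, and extend scalars to $\C$. Lemma~\ref{lem.V} gives a valuation ring $V\not\supset A_\C$. It has a centre on $M_\C$, which is projective. Since $\g$ generates the tangent sheaf of $M$, Lemma~\ref{lem.val} gives a complex point $y$ of $Y_F$ with $B_\C\subset\OO_y\subset V$. This point is not in $E_\C$.

By (ii), $f$ must then be an open immersion, and $Y_F=M$. The components of $M\setminus E$ over $\K$ are hypersurfaces, because $E$ is affine. They are independent in the Picard group, because $A$ has only constant units. So there is just one, and a nonconstant element of $B$ has a pole along it. That element is not regular at $y$, a contradiction.

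Hence $B=A$ and $L'=AL'=W$. This completes the proof of Theorem~\ref{thm.fin}.

\section{Maximal subalgebras that are not graded}\label{sec.ex}

We prove the three parts of Theorem~\ref{thm.ex} in turn.

\subsection*{Big cells}
The big cell of $M$ is an affine space, and its inclusion is minimal. Over $\C$, every pair $(\g,\p)$ satisfying (1) and (2) therefore occurs. In Bourbaki's numbering, (1) excludes exactly the maximal parabolic subalgebras $(B_l,\alpha_l)$, $(C_l,\alpha_1)$, for $l\ge2$, and $(G_2,\alpha_1)$ (Ref.~\cite{dem}). For $n\geq3$, condition (2) excludes exactly the stabilizer of the highest root line (Ref.~\cite{boo}). At least one node remains in every type except $G_2$, where none does. This proves part (1). For example, $F_4$ occurs for $n=15$ and $E_8$ for $n=78$.

\subsection*{Marked simple roots}
The other examples follow a common pattern. Let $q(T)$ be a polynomial of degree $d$ whose coefficients are sections of a line bundle on $M$, and let $\Gamma\subset\PP^1\times M$ be its zero locus. Assume that
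\begin{itemize}
\item outside a subset of codimension two in $M$, the locus $\Gamma$ is a smooth variety, finite over $M$,
\item a root at infinity is never simple,
\item the variety of pairs $(t,m)$, where $t$ is a simple root of $q$ at $m$, is isomorphic to $E$.
\end{itemize}
Then the projection $f:E\to M$ is \'etale of degree $d$, and satisfies (ii). Indeed, $\Gamma$ is the normalization outside the exceptional subset, so $Y_F\setminus E$ has codimension at least two. Being the complement of an affine open set, it is empty.

\subsection*{A family of projective algebras}
Let $p\in\K[T]$ have degree $d\geq3$. On $M=\PP^n$, with coordinates $[a_0:\dots:a_n]$, take
\[
q(T)=a_0+a_1T+a_2\,p(T).
\]
Then $\Gamma$ is a $\PP^{n-1}$-bundle over $\PP^1$, finite over the complement of $\{a_0=a_1=a_2=0\}$. A root at infinity has multiplicity at least $d-1$. At a simple root $t$, scale the coordinates so that $q'(t)=1$. This identifies the variety of simple roots with $E$, and gives
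\[
f_p(t,s,a_3,\dots,a_n)=[\,s(tp'(t)-p(t))-t:1-sp'(t):s:a_3:\dots:a_n\,].
\]

The graph of $p$ has finitely many bitangents and inflectional tangents. Hence $q$ has a simple root for all but finitely many $[a_0:a_1:a_2]$, which gives (iii). For the same reason, $p(T)+a_1T$ has $d-1$ distinct critical values for general $a_1$. The monodromy group of $f_p$ thus contains a transitive group generated by transpositions. It is the full symmetric group, which gives (i). By Theorem~\ref{thm.fin}, $L_p=f_p^*\mathfrak{sl}(n+1,\K)$ is maximal.

For $n=2$, the algebra $L_p$ is spanned by the products of the three components of $f_p$ with the fields
\[
\xi=-\del_t+s^2p''\del_s,\qquad t\xi-s\del_s,\qquad p\xi+(1-sp')\del_s.
\]

Since $L_p$ determines $f_p$ up to automorphisms of $\PP^n$, its conjugacy class determines the branch divisor of the normalization up to projective equivalence. This divisor consists of the hyperplane $a_2=0$ and the cone over the curve dual to the graph of $p$. By biduality, conjugate algebras have projectively equivalent graphs. The graphs depend on $d+1$ parameters, whereas $\dim PGL(3)=8$. Every $d\geq8$ therefore yields uncountably many classes. This proves part (2).

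\subsection*{A real maximal subalgebra with a complex structure}
Let $M$ be $\PP^3(\C)$, regarded as a real variety. Then $M_\C=\PP^3\times\PP^3$, with independent coordinates $[u_0:u_1:w_0:w_1]$ and $[\bar u_0:\bar u_1:\bar w_0:\bar w_1]$ exchanged by conjugation. Take
\begin{gather*}
q(T)=h+\int_0^T(u_0+\theta^2u_1)(\bar u_0+\theta^2\bar u_1)\,d\theta,\\
h=u_0\bar w_0+u_1\bar w_1+\bar u_0w_0+\bar u_1w_1.
\end{gather*}
Remove the subsets $\{u=0\}$, $\{\bar u=0\}$ and $\{u_1=\bar u_1=0\}$, which have codimension two. Over their complement $q\neq0$, and $\Gamma$ is smooth. Indeed, $\del q/\del\bar w_i=u_i$ at finite $T$, while the equation near infinity is $u_1\bar u_1/5+O(T^{-2})=0$. This also shows that a root at infinity is multiple.

At a simple root $t$, scale so that $u_0+t^2u_1=\bar u_0+t^2\bar u_1=1$, and set $v=w_1-t^2w_0$. Then
\[
h=w_0+\bar w_0+u_1\bar v+\bar u_1v,
\]
so the equation $q(t)=0$ expresses $\operatorname{Re}w_0$ as a polynomial in the other variables. The variety of simple roots is thus $\R^6$, with coordinates $t$, $\operatorname{Im}w_0$ and the real and imaginary parts of $u_1$ and $v$.

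The degree $5$ is prime, which gives (i). If $q'$ has four distinct roots, then $q$ has a simple root, its degree being odd. For the remaining nonzero values of $u$ and $\bar u$, it has a simple root for all but finitely many values of $h$. The complement of the image therefore has codimension at least two, which gives (iii).

Finally, fix $[u:w]$ with $u\ne0$. For each $t$, the equation $q(t)=0$ is a nontrivial linear condition on $[\bar u:\bar w]$. The fibre of $E_\C\to M_1$ over $[u:w]$ is thus a nonempty open subset of a $\PP^2$-bundle over a line, and is connected. A holomorphic polynomial is constant on these fibres. It descends to the complement of a line in $\PP^3$, and so is constant. All conditions of Theorem~\ref{thm.fin} hold, and part (3) follows.

\section{Infinite dimensional maximal subalgebras}\label{sec.inf}

We shall use three properties of the algebras $\cP$ in Cartan's list.
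\begin{enumerate}
\item[(C1)] The closed derived algebra of $\cP$ is simple, transitive at $0$ and of finite codimension. It lies in every nonzero closed ideal.
\item[(C2)] The linear isotropy algebra of $\cP$ preserves at most one hyperplane and, up to sign, at most one complex structure.
\item[(C3)] The topological Lie algebra $\cP$ determines $\cP_{(0)}$.
\end{enumerate}
For (C3), a field $X$ lies in $\cP_{(0)}$ exactly when $\cP$ has arbitrarily small open subspaces stable under $\ad X$. Indeed, if $X(0)\neq0$, then in each case there are fields $X'\in\cP$ of arbitrarily high order $k$ such that $(\ad X)^kX'$ does not vanish at $0$.

The next lemma turns formal structures into algebraic ones.

\begin{lem}\label{lem.alg}
Let $L$ be transitive. Consider pairs $(x,\sigma)$, where $x\in\K^n$ and $\sigma$ is a subspace of given dimension, or an endomorphism, of $T_xE$. Let $\Sigma$ be an algebraic set of such pairs, defined by a coordinate-free condition on $\sigma$ and the space of $1$-jets of $L$ at $x$. If the fibre of $\Sigma$ over $0$ is finite, each of its elements extends to an $L$-invariant algebraic subbundle, or endomorphism, of $TE$.
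\end{lem}
\begin{proof}
The $1$-jets of $L$ span a subbundle, by Lemma~\ref{lem.el}(b). It is invariant under the local flows of $L$, and hence so is $\Sigma$. All fibres of $\Sigma$ are therefore finite. If $\Sigma$ is nonempty, its complex Zariski closure has dimension $n$ and is invariant under the complex flows. These flows trivialize it locally over $\C^n$, so it is a finite covering of $\C^n$. Its components are thus graphs of algebraic sections, and a component through a real point is real.
\end{proof}

\begin{lem}\label{lem.prim}
Let $L$ be infinite dimensional, and suppose that the only $L$-stable involutive submodules are $0$ and $W$. Then $L$ is primitive.
\end{lem}
\begin{proof}
Every nonzero ideal $I$ of $L$ is transitive, since $AI$ is stable and involutive.

Let $Q_1,\dots,Q_k$ be distinct maximal subalgebras of $\widehat L$ containing $\widehat L_{(0)}$. We claim that $k\leq n$. Let $I_j$ be the largest ideal of $\widehat L$ contained in $Q_j$. It is closed, and $I_j\cap L=0$ because this ideal of $L$ is not transitive. So $\cP_j=\widehat L/I_j$ is infinite dimensional. By the realization theorem of Ref.~\cite{gs}, it is a closed transitive algebra of formal vector fields with isotropy algebra $Q_j/I_j$. It thus belongs to Cartan's list.

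If $I_i\subset I_j$, then $I_i=I_j$ by (C1), and $Q_i=Q_j$ by (C3). For $i\neq j$, the image of $I_i$ in $\cP_j$ is therefore nonzero. By (C1), two nonzero ideals of $\cP_j$ have a nonzero bracket. Hence $\bigcap_{i\neq j}I_i$ has a nonzero image in $\cP_j$, and is not contained in $Q_j$. The chain $\widehat L\supset Q_1\supset Q_1\cap Q_2\supset\cdots$ is thus strictly decreasing, which proves the claim.

The subalgebras between $L_{(x)}$ and $L$ correspond to the subspaces $S\subset T_xE$ such that, for $X,X'\in L$,
\begin{equation}\label{eq.S}
X(x),X'(x)\in S\ \Longrightarrow\ [X,X'](x)\in S.
\end{equation}
For $x=0$, the same subspaces describe the subalgebras between $\widehat L_{(0)}$ and $\widehat L$. By the claim, only finitely many of them have the largest dimension below $n$. By Lemma~\ref{lem.alg}, one of these extends to an invariant subbundle $\FF$ satisfying \eqref{eq.S}.

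If sections $\xi,\xi'$ of $\FF$ agree with $X,X'\in L$ at $x$, then $[\xi-X,\xi'-X']$ vanishes at $x$. Hence $[\xi,\xi'](x)\equiv-[X,X'](x)\equiv0$ modulo $\FF_x$. So $\FF$ is involutive, and therefore zero.
\end{proof}

\begin{lem}\label{lem.str}
Let $L$ be primitive, infinite dimensional and not dense. Then $L$ preserves a line $\K e^gdx$ with $g\in A$, an algebraic contact structure, or an algebraic complex structure. It preserves at most one object of each kind, opposite complex structures being identified.
\end{lem}
\begin{proof}
By the classification, $L$ preserves a formal object of one of these kinds. A contact or complex structure is unique by (C2), and algebraic by Lemma~\ref{lem.alg}, since an invariant structure is determined by its value at $0$.

Suppose that $L$ preserves $\K e^gdx$, where $g$ is a formal series. Then $X(g)=-\operatorname{div}X$ for $X\in[L,L]$. By (C1) and Lemma~\ref{lem.el}(b), $A[L,L]=W$. The derivatives $\del_ig$ are therefore uniquely determined polynomials.
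\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.inf}]
\emph{Necessity.} Let $L$ be maximal and infinite dimensional. It equals every proper stabilizer that contains it.

If $L$ preserves a nonzero proper ideal of $A$, choose a maximal such ideal $I$. The minimal primes over $I$ are $L$-stable, so $I$ is prime. The Fitting ideal that defines the singular locus of $A/I$ is stable too, so $A/I$ is smooth. This is case (1).

Otherwise, if $L$ preserves a nonzero proper involutive submodule, choose a maximal one. It is a foliation by Lemma~\ref{lem.el}(b). This is case (4).

In the remaining case, $L$ is primitive by Lemma~\ref{lem.prim}. If it is dense, then $B=B(L)$ differs from $\K$ by Corollary~\ref{cor.dense}, and from $A$ by transitivity. So $L=\Stab(B)$. If $B_1\ne A$ is an $L$-stable subring containing $B$, then $L=\Stab(B_1)$ is a $B_1$-module, whence $B_1=B$. This is case (5).

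If $L$ is not dense and not as in (2) or (3), it is the stabilizer of a complex structure, by Lemma~\ref{lem.str}. If it preserved a subring $B\neq\K,A$, it would be a $B$-module. But if $X\neq0$ and $bX$ both preserve a complex structure, the real function $b$ is constant. This is case (6).

\emph{Sufficiency.} Let $L$ be one of the listed stabilizers. It is proper. Let $L'\supsetneq L$ be a subalgebra. The largest $A$-submodule $\mathcal M$ of $W$ contained in $L'$ is an ideal of $L'$, because $a[X,X']=[X,aX']-X(a)X'$.

In case (1), the ideal $I'=\{a\in A:aW\subset L'\}$ is $L'$-stable and contains the ideal of $Z$. The inclusion is strict, since $L'\neq L$. All vector fields on the smooth irreducible variety $Z$ extend to elements of $L$, so $I'=A$. Thus $L'=W$.

In case (4), $\mathcal M$ is an $L$-stable involutive submodule containing $\FF$. It differs from $\FF$, since $L'$ preserves it. Thus $\mathcal M=W$.

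In case (5), suppose that $L'\neq W$, so that $B'=B(L')\neq A$. Let $B^*$ be the complete integral closure of $B'$. It consists of the fractions $a$ for which some nonzero $u\in B'$ satisfies $ua^k\in B'$ for all $k$. It is a subring of $A$, and every derivation of $B'$ preserves it (Ref.~\cite{sei}). If it contained all the $x_i$, then $B'$ would contain a nonzero ideal of $A$. So $B^*\neq A$, by Lemma~\ref{lem.el}(c).

Choose $X\in L$ and $c\in C(L)$ with $u=X(c)\neq0$. For $b\in B$ we have $b^kX\in L$, hence
\[
ub^k=(b^kX)(c)\in C(L)\subset B'.
\]
Thus $B\subset B^*$, and $B^*=B$ by hypothesis. Then $L'\subset\Stab(B)=L$, a contradiction.

In cases (2) and (3), $L$ contains fields $X_a$, $a\in A$. In case (3) they are the contact fields defined above. In case (2), for any $i\neq j$, we take
\[
X_a=e^{-g}\bigl(\del_j(e^ga)\,\del_i-\del_i(e^ga)\,\del_j\bigr).
\]
At every point, these fields span a dense subspace of the formal fields preserving the contact structure or the form $e^gdx$. So $L$ is primitive, as it is in case (6).

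In these three cases, $L$ preserves no object of Lemma~\ref{lem.str} other than the one defining it. In case (2), its linear isotropy contains $\mathfrak{sl}(n,\K)$. In case (3), $n$ is odd, and $\widehat L$ is perfect with a linear isotropy that is not traceless. In case (6), $n$ is even, and the hypothesis excludes a volume form. Since $L'$ is primitive, Lemma~\ref{lem.str} shows that it is dense.

In case (6) it follows that $B(L')=A$, so $L'=W$. In cases (2) and (3), for $b\in B(L')$ and all $a\in A$,
\[
a(X_b-bX_1)=X_{ab}-bX_a\in L'.
\]
By Corollary~\ref{cor.dense}, we may choose $b$ with $X_b\neq bX_1$. So $\mathcal M$ is a nonzero subbundle. Its fibre at $0$ is stable under $\mathfrak{gl}(n,\K)$, by density. Hence $\mathcal M=W$.

\emph{Subfields and valuations.} Let $L$ be as in (5), so that $B=B(L)$. By Corollary~\ref{cor.dense}, $F$ is finite over the fraction field $K$ of $B$. If $K\neq F$, then $\Stab(K)\neq W$ by Lemma~\ref{lem.el}(d), and $L=\Stab(K)$.

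Suppose that $K=F$. For the same reason, it suffices to find an $L$-stable valuation ring of rank one that contains $B$ but not $A$. We may extend scalars to $\C$, and restrict the valuation afterwards. Consider the determinants
\[
\Delta=\det\bigl(X_i(b_j)\bigr),\qquad X_1,\dots,X_n\in L,\quad b_1,\dots,b_n\in B.
\]
They span a nonzero $L$-stable subspace of $B$, and so generate the unit ideal of $A$. We distinguish two cases.

\emph{First case: $A\not\subset B_\Delta=B[\Delta^{-1}]$ for some $\Delta\neq0$.} The derivations $\del/\del b_j$ belong to $B_\Delta L$. They preserve $B_\Delta$ and its proper ideal $\{u\in B_\Delta:uA\subset B_\Delta\}$. This ideal is zero, for otherwise it would contain a nonzero polynomial in the $b_j$, and hence $1$. So $A$ is not integral over $B_\Delta$.

Apply Lemmas~\ref{lem.V} and~\ref{lem.val} to $B_\Delta$ and $M=\operatorname{Spec}\C[b_1,\dots,b_n]$. We obtain a regular local ring $\OO_{Y,y}$ that contains $B$ but not $A$. It is stable under the $\del/\del b_j$, hence under every $X=\sum X(b_j)\,\del/\del b_j$ in $L$. Its localization at a suitable prime of height one is the required ring.

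\emph{Second case: $A\subset B[\Delta^{-1}]$ for all $\Delta\neq0$.} By a semivaluation we mean a map $w:A\to\R\cup\{\infty\}$ induced by a real valuation, trivial on $\C$, of the quotient of $A$ by a prime ideal. Let $v$ be the valuation given by Lemma~\ref{lem.V}, and let $\gamma=-\min_iv(x_i)>0$. Then
\[
w_0(a)=\sup\{r\in\mathbb Q:v(a)\geq r\gamma\}
\]
is a semivaluation, nonnegative on $B$ and negative on some $x_i$.

Consider the semivaluations $w\le w_0$ that are nonnegative on $B$. Fix $\Delta_0$ with $w_0(\Delta_0)<\infty$. If $\Delta_0^ka\in B$, they all satisfy $w(a)\geq-kw_0(\Delta_0)$. The infimum of a chain of them is therefore again one, and Zorn's lemma gives a minimal one, $w$.

Embed $A/w^{-1}(\infty)$ in a complete valued field $(\mathcal H,w)$ with value group $\R$. Fix $X\in L$ and $\varepsilon>0$. Let $\mathcal A$ be the Tate algebra of series $\sum h_kt^k$ over $\mathcal H$ such that $w(h_k)+k\varepsilon\to\infty$. The homomorphism
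\[
\Phi:A\to\mathcal H[[t]]:\quad a\mapsto\sum_k\overline{X^k(a)}\;t^k/k!,
\]
where the bar denotes the image in $\mathcal H$, sends $B$ into $\mathcal A$. The series $\Phi(\Delta)$ generate a nonzero ideal of $\mathcal A$ that is stable under $d/dt$. By Weierstrass preparation it contains a nonzero polynomial, so it is the unit ideal. For $a\in A$, the ideal $\{h\in\mathcal A:h\Phi(a)\in\mathcal A\}$ contains a power of each $\Phi(\Delta)$. Hence $\Phi(A)\subset\mathcal A$.

The Gauss valuation of $\mathcal A$ now gives a semivaluation
\[
a\mapsto\min_k\bigl(w(X^k(a))+k\varepsilon\bigr),
\]
which is at most $w$ and nonnegative on $B$. It equals $w$ by minimality. Letting $\varepsilon$ tend to $0$, we obtain
\[
w(X(a))\geq w(a),\qquad\forall X\in L,\ \forall a\in A.
\]
The ideal $w^{-1}(\infty)$ is therefore $L$-stable, hence zero. So $w$ extends to a real valuation of $F$, which satisfies the same inequality. Its ring is $L$-stable, contains $B$ and omits some $x_i$.
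\end{proof}

\end{document}
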